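\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}[definition]{Claim}
\newtheorem{fact}[definition]{Fact}

\newcommand{\po}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\restriction}
\newcommand{\fr}{{}^\frown}
\newcommand{\mc}{\mathrm{mc}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\Ov}{Ov}
\DeclareMathOperator{\Ob}{Ob}

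\title[The Weak Hypothesis at a weakly inaccessible cardinal]{The failure of Shelah's Weak Hypothesis at a weakly inaccessible cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shelah's Weak Hypothesis states that for every cardinal $\theta$, only countably many singular $\mu<\theta$ satisfy $\pp(\mu)\geq\theta$. We show that this can fail unboundedly often below a regular $\theta$, and even at every singular point of a club. Starting from a Mahlo limit $\theta$ of strong cardinals and any regular $\lambda\geq\theta^{++}$, we obtain a model in which $\theta$ is weakly inaccessible and $\pp(\mu)=\lambda$ for all singular $\mu$ in a closed unbounded subset of $\theta$. The forcing is a matrix with $\omega$ rows, each an overlapping extenders forcing of length $\theta$, in which every column is forced over the columns to its right.
\end{abstract}

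\maketitle

\section{Introduction}

Let $\mu$ be a singular cardinal. Its \emph{pseudopower} $\pp(\mu)$ is the supremum of the cardinals $\cf(\prod a/U)$, where $a$ is a cofinal set of $\cf(\mu)$ many regular cardinals below $\mu$ and $U$ is an ultrafilter on $a$ containing no bounded set. Shelah \cite{ShCA} introduced it as a version of $\mu^{\cf(\mu)}$ that does not depend on the powers of small cardinals. For a cardinal $\theta$, put
\[
\Ov(\theta)=\{\mu<\theta:\mu\text{ is a singular cardinal and }\pp(\mu)\geq\theta\}.
\]
The \emph{Weak Hypothesis} \cite{ShSkeptics} says that these sets are countable.

It has long been known that $\Ov(\theta)$ can have any finite or countable size; see \cite{GS89} and the introduction of \cite{GS01}. Shelah conjectured that it can be arbitrarily large \cite[Conjecture 1.12]{Sh666}, and proposed to prove this by iterating forcings at indestructible large cardinals along a reversed ordinal. Gitik obtained the failure of the Weak Hypothesis, first with short extenders \cite{GitikShort}, and then in much stronger forms with a Prikry--Magidor forcing based on overlapping extenders \cite{GitikSWH}. To our knowledge, in the models obtained so far $\Ov(\theta)$ is unbounded in $\theta$ only for singular $\theta$.

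If $\theta$ is regular and $\Ov(\theta)$ is unbounded in $\theta$, then $\theta$ is weakly inaccessible. There are two basic problems about such cardinals:
\begin{enumerate}
\item Can $\Ov(\theta)$ be unbounded, or stationary, in a weakly inaccessible $\theta$?
\item Can $\pcf(a)$ be unbounded in a weakly inaccessible $\theta$, for a set $a$ of regular cardinals with $|a|<\min(a)$?
\end{enumerate}
Shelah conjectured that the answer to (2) is negative \cite[Conjecture 1.10]{Sh666}. A negative answer to (1) would prove this for countable $a$ (Proposition \ref{prop:pcf}). We answer (1) positively. Problem (2) remains open.

\begin{theorem}\label{thm:main}
Assume GCH. Let $\theta$ be a Mahlo limit of strong cardinals and let $\lambda\geq\theta^{++}$ be regular. Then there is a forcing extension in which:
\begin{enumerate}
\item $\theta$ is weakly inaccessible, all regular cardinals above $\theta$ remain regular, and $2^\theta=\lambda$;
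\item there is a club $C\subseteq\theta$ of cardinals such that $\pp(\mu)=\lambda$ for every singular $\mu\in C$;
\item every club in $\theta$ contains a club from the ground model.
\end{enumerate}
If the Mahlo cardinals are stationary in $\theta$ in the ground model, then $\theta$ is weakly Mahlo in the extension.
\end{theorem}

There are two difficulties. Forcing $\pp(\mu)\geq\theta$ destroys all strong limit cardinals in $(\mu,\theta]$, so the cardinals $\mu$ must be treated in decreasing order, although there is no largest one. For the same reason, the regularity of $\theta$ cannot come from a factorization into a small forcing and a highly closed one.

We use a matrix with $\theta$ columns and $\omega$ rows. Along the rows it is a well-founded iteration, and along the columns it is a reversed iteration of the kind Shelah proposed. Each row is a version of Gitik's overlapping extenders forcing \cite{GitikBlowing}, written in Merimovich's formalism \cite{Mer}. Ben-Neria and Zhang \cite[Section 4]{BZ} showed, by a fusion along the coordinates, that a single such forcing of inaccessible length $\theta$ has a Sacks-type property and so keeps $\theta$ regular. We use their fusion along the columns of the matrix. Since our lower parts are not small, it has to be combined with a chain condition argument. The extenders for the successive rows come from the indestructibility theorem of Gitik and Shelah \cite{GS89}.

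The paper is organized as follows.
\begin{enumerate}
\item Section \ref{sec:zfc} contains the pcf theory that we need.
\item Section \ref{sec:ground} prepares the ground model.
\item Section \ref{sec:forcing} defines the forcing and proves its Prikry-type properties.
\item Section \ref{sec:preservation} proves the chain condition and the regularity of $\theta$.
\item Section \ref{sec:failure} computes the pseudopowers and proves Theorem \ref{thm:main}.
\item Section \ref{sec:questions} lists some open questions.
\end{enumerate}

\section{ZFC results}\label{sec:zfc}

Let $J$ be a proper ideal on an infinite set $X$, and let $\vec t=\la t_\alpha:\alpha<\lambda\ra$ be a $<_J$-increasing sequence of ordinal functions on $X$. Call $\beta<\lambda$ \emph{flat} if there are a cofinal $Y\subseteq\beta$ and $Z\in J$ such that $\la t_\alpha(x):\alpha\in Y\ra$ is strictly increasing for every $x\in X\setminus Z$.

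\begin{fact}[Shelah; see \cite{Koj} or {\cite[Section 2]{AM}}]\label{fact:eub}
Suppose $|X|^+<\rho<\lambda$, with $\rho$ and $\lambda$ regular, and stationarily many $\beta<\lambda$ of cofinality $\rho$ are flat. Then $\vec t$ has an exact upper bound $g$, and $\{x:\cf(g(x))<\rho\}\in J$.
\end{fact}

\begin{lemma}\label{lem:pp}
Suppose that $\mu$ is singular, $\lambda>\mu$ is regular, $|X|=\cf(\mu)$, and each $t_\alpha$ maps $X$ into $\mu$. If for unboundedly many regular $\rho<\mu$ there are stationarily many flat points of cofinality $\rho$, then $\pp(\mu)\geq\lambda$.
\end{lemma}

\begin{proof}
An exact upper bound is a least upper bound, so one function $g\leq\mu$ witnesses Fact \ref{fact:eub} for all $\rho$. The regular cardinals $\lambda_x=\cf(g(x))$ are below $\mu$ and converge to $\mu$ modulo $J$, and $\prod_x\lambda_x/J$ has true cofinality $\lambda$. We may assume $\lambda_x>|X|$ for all $x$. Extend the dual filter of $J$ to an ultrafilter, and let $U$ be its image on $a=\{\lambda_x:x\in X\}$. Then $U$ contains no bounded set and $\cf(\prod a/U)=\lambda$.
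\end{proof}

The following standard observation relates the two problems of the introduction. It is not used later.

\begin{proposition}\label{prop:pcf}
Let $a$ be a countable set of uncountable regular cardinals. If $\theta$ is weakly inaccessible and $\pcf(a)\cap\theta$ is unbounded in $\theta$, then so is $\Ov(\theta)$.
\end{proposition}

\begin{proof}
Suppose $\Ov(\theta)\subseteq\mu_0<\theta$. Then $\max\pcf(b)<\theta$ for every countable set $b$ of regular cardinals in $(\mu_0,\theta)$. So we can choose $\lambda_\zeta\in\pcf(a)\cap(\mu_0,\theta)$, for $\zeta<\omega_1$, with $\lambda_\zeta>\max\pcf\{\lambda_\eta:\eta<\zeta\}$. By a theorem of Shelah \cite[Section 6]{AM}, $\pcf(a)$ contains no such sequence of length $|a|^+$.
\end{proof}

\section{Indestructibility in the ground model}\label{sec:ground}

We write $q\leq p$ when $q$ is stronger than $p$. A forcing with a direct extension order ${\leq^*}\subseteq{\leq}$ is of \emph{Prikry type} if every statement of its forcing language is decided by a direct extension of any given condition. It is \emph{weakly $\kappa$-closed} if $\leq^*$-decreasing sequences of length less than $\kappa$ have $\leq^*$-lower bounds. A forcing with both properties adds no bounded subsets of $\kappa$, and a name for an element of a ground model set of size less than $\kappa$ can be decided by a direct extension.

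\begin{fact}[Gitik--Shelah \cite{GS89}]\label{fact:GS}
Let $\kappa$ be strong.
\begin{enumerate}
\item There is a \emph{Laver function} $L:\kappa\to V_\kappa$: for all $x$ and $\gamma$, there is an extender embedding $e:V\to M$ with critical point $\kappa$ such that $V_\gamma\subseteq M$ and $e(L)(\kappa)=x$.
\item Suppose $\delta<\kappa$ and GCH holds above $\delta$. There is a weakly $\delta^+$-closed Prikry type forcing of size $\kappa$ which makes $\kappa$ \emph{indestructibly strong}: $\kappa$ is strong, and remains so after every weakly $\kappa^+$-closed Prikry type forcing.
\end{enumerate}
\end{fact}

The closure in (2) is obtained by starting the preparation of \cite{GS89} above $\delta$. We also use Gitik's Easton support iteration of Prikry type forcings \cite{Gitik86}, \cite[Section 6.3]{GitikHB}. Such an iteration and its tails are of Prikry type. If $\delta$ is Mahlo and all earlier stages have size less than $\delta$, then the iteration up to $\delta$ is $\delta$-c.c.\ and has size at most $\delta$.

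Let $V_0$ be a model of the hypotheses of Theorem \ref{thm:main}. Fix strong cardinals $\la\kappa_j:j<\theta\ra$, cofinal in $\theta$, such that
\[
\bar\kappa_j:=\sup_{i<j}\kappa_i<\kappa_j\qquad(j<\theta).
\]
Thus $j<\kappa_j$. Put $\bar\kappa_\theta=\theta$.

\begin{lemma}\label{lem:ground}
There is an extension $V$ of $V_0$, by a $\theta$-c.c.\ forcing of size $\theta$, in which every $\kappa_j$ is indestructibly strong. In $V$, GCH holds from $\theta$ on, and every $\delta=\bar\kappa_\delta\leq\theta$ that is Mahlo in $V_0$ is inaccessible.
\end{lemma}

\begin{proof}
Define an Easton support iteration $\la\mathbb R_j:j\leq\theta\ra$ of Prikry type forcings. Inductively $|\mathbb R_j|<\kappa_j$, so $\kappa_j$ is strong after $\mathbb R_j$. At stage $j$ apply Fact \ref{fact:GS}(2) to $\kappa_j$, starting above $|\mathbb R_j|+\bar\kappa_j$. The tail after stage $j$ is weakly $\kappa_j^+$-closed and of Prikry type. Two-step iterations preserve these properties, so $\kappa_j$ is still indestructibly strong after $\mathbb R_\theta$. If $\delta=\bar\kappa_\delta$ is Mahlo, then $\mathbb R_\delta$ is $\delta$-c.c.\ of size $\delta$ and the tail adds no subsets of $\delta$. Hence $\delta$ is a regular limit of inaccessible cardinals in $V$.
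\end{proof}

From now on $V$ is the ground model.

\section{A matrix of overlapping extenders of inaccessible length}\label{sec:forcing}

We define forcings $\po^N_a$, for $a<\theta$, by recursion on $N\leq\omega$. A condition is a matrix with columns indexed by $[a,\theta)$ and rows indexed by $N$. The forcings $\po^0_a$ are trivial. For $a\leq j$ and $n\leq N$, restriction will be a projection from $\po^N_a$ to $\po^n_j$ with dense range. So a generic $G\subseteq\po^N_0$ induces generics $G^n_j\subseteq\po^n_j$ and models
\[
W^n_j=V[G^n_j],
\]
which increase with $n$ and decrease with $j$. We regard $\po^n_j$-names as $\po^N_a$-names. Since restriction is a projection, a statement about $W^n_j$ that is forced by a condition is already forced by its restriction to $\po^n_j$.

The next proposition is proved along with the recursion. It mentions the conditions that are \emph{full at $j$} (Definition \ref{def:condition}); these form a dense open subset of $\po^n_j$.

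\begin{proposition}\label{prop:induction}
Let $n<\omega$ and $j<\theta$.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\po^n_j$ is of Prikry type and weakly $\kappa_j$-closed. Below a condition that is full at $j$, it is weakly $\kappa_j^+$-closed.
\item In $W^n_j$, the Boolean completion $\B^n_j$ of $\po^n_0/G^n_j$ has size less than $\kappa_j$.
\item Let $p\in\po^n_j$ and let $\dot y$ be a $\po^n_j$-name for a set of at most $\kappa_j$ ordinals. There are $q\leq^*p$ and a $\po^n_{j+1}$-name $\dot z$ for a set of at most $\kappa_j$ ordinals such that $q\Vdash\dot y\subseteq\dot z$. If $p$ is full at $j$, we can have $q\Vdash\dot y=\dot z$.
\end{enumerate}
\end{proposition}

This is trivial for $n=0$. We refer to its clauses as (A), (B) and (C).

\subsection{Rows}
Fix $n<\omega$ for which Proposition \ref{prop:induction} is known. In this subsection we omit the superscript $n$ and work in $W_0$.

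By (A) and indestructibility, $\kappa_j$ is strong in $W_j$. Identify $\B_j$ with an algebra in $V_{\kappa_j}$. For $i\leq j$, the model $W_i$ is an extension of $W_j$ by the complete subalgebra $\B_{ij}$ of $\B_j$ that adds $G_i$. So every extender embedding $e:W_j\to M$ with critical point $\kappa_j$ lifts canonically to each $W_i$, $i\leq j$. The lifts agree, and we denote them all by $e$. By (B) and (C), having size at most $\kappa_j$ means the same in $W_{j+1}$, $W_j$ and $W_0$.

A \emph{$j$-code} is a pair $(\ell,\la\tau_i:i<j\ra)\in W_j$, where $\ell$ is an ordinal and $\tau_i$ is a $\B_{ij}$-name. Its \emph{value} is obtained by interpreting the names. By recursion on $j$ we define a partial function $h_j\in W_j$ from $\kappa_j$ to the $j$-codes in $V_{\kappa_j}$. The recursion uses the following notion, which for length $\eta$ refers only to the $h_j$ with $j<\eta$.

\begin{definition}\label{def:coherent}
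$\E=(\ell,\la E_j:j<\eta\ra)$ is a \emph{coherent sequence} of length $\eta$ and height $\ell$ if $\ell>\bar\kappa_\eta$ and, for each $j<\eta$:
\begin{enumerate}
\item $E_j$ is an extender of $W_j$, whose embedding $e:W_j\to M$ has critical point $\kappa_j$;
\item $e(h_j)(\kappa_j)$ is a $j$-code with value $\E\uhr j=(\ell,\la E_i:i<j\ra)$;
\item $V_\gamma^{W_j}\subseteq M$ for a strong limit cardinal $\gamma>\kappa_j$ above the rank of this code.
\end{enumerate}
\end{definition}

Let $L_j$ be a Laver function for $\kappa_j$ in $W_j$. Define $h_j$ to be its restriction to those $\rho$ for which $L_j(\rho)$ is a $j$-code whose value is forced by $\B_j$ to be coherent. Write $\E_j(\rho)$ for the value of $h_j(\rho)$.

There is a coherent sequence $\E_\theta$ of length $\theta$ and height $\lambda$. Indeed, suppose that $\po_i$-names for $E_i$, $i<j$, have been chosen and are forced to form a coherent sequence. In $W_j$ they translate to a $j$-code $c$. Choose $E_j\in W_j$ so that $e(L_j)(\kappa_j)=c$ and $V_\gamma^{W_j}\subseteq M$, for a large strong limit $\gamma$. The coherence of the value of $c$ can be verified in the sets $V_\gamma^{W_i}$, $i<j$. So $M$ agrees that it is forced, and $e(h_j)(\kappa_j)=c$. We make all choices by fixing names in $V$, so that $h_j$ and the $j$-th extender of $\E_\theta$ have $\po_j$-names.

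Let $E_j$ belong to a coherent sequence of height $\ell$, with embedding $e$. Let $d\in W_j$ satisfy $\kappa_j+1\subseteq d\subseteq\ell$ and $|d|=\kappa_j$. Let $\Ob_j(d)$ be the set of order preserving partial functions $\nu:d\to\kappa_j$ in $W_j$ such that $|\nu|<\kappa_j$, $\kappa_j\in\dom(\nu)$, and $\nu$ is the identity on $\dom(\nu)\cap\kappa_j$. This set has size $\kappa_j$. Put
\[
\mc(d)=(e\uhr d)^{-1},\qquad E_j(d)=\{A\in W_j:A\subseteq\Ob_j(d),\ \mc(d)\in e(A)\}.
\]
Since $\ell<e(\kappa_j)$ and $M$ contains an enumeration of $d$, we have $\mc(d)\in e(\Ob_j(d))$. So $E_j(d)$ is a $\kappa_j$-complete ultrafilter in $W_j$. Each $\alpha\in d$ is in the domain of almost every $\nu$. If $d\subseteq d'$ and $A\in E_j(d)$, then the \emph{pullback} $\{\nu\in\Ob_j(d'):\nu\uhr d\in A\}$ belongs to $E_j(d')$. For properties defined in $W_0$, ``almost every'' refers to the lifted embedding.

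For a function $g$ with $\dom(g)\subseteq\dom(\nu)$, let $\nu_*g=g\circ\nu^{-1}$. For a set $A$ of such functions, let $\nu_*A=\{\nu_*g:g\in A\}$. We call this \emph{reflection} by $\nu$.

\begin{definition}\label{def:row}
Let $\E$ be coherent of length $\eta$. A \emph{row} on $[a,\eta)$ over $\E$ is a sequence $x=\la x_i:a\leq i<\eta\ra$ with a finite \emph{support} $s^x\subseteq[a,\eta)$. Here $x_i\in W_i$, and $x_i=f_i$ if $i\in s^x$, while $x_i=(f_i,A_i)$ otherwise.

The support cuts $[a,\eta)$ into intervals called \emph{blocks}, each point of $s^x$ being the first point of its block. The last block is governed by $\E$. For $j\in s^x$ we require $f_j(\kappa_j)\in\dom(h_j)$, and the block ending just before $j$ is governed by $\E_j(f_j(\kappa_j))$. Let $\ell^x_i$ and $E^x_i$ be the height and the $i$-th extender of the sequence governing the block of $i$. We require:
\begin{enumerate}[label=(R\arabic*)]
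\item $f_i:d_i\to\kappa_i$, where $\kappa_i+1\subseteq d_i\subseteq\ell^x_i$ and $|d_i|=\kappa_i$.
\item $d_i\subseteq d_j$ whenever $i<j$ lie in the same block.
\item $A_j\in E^x_j(d_j)$ for $j\notin s^x$.
\item For $j\notin s^x$, every $\nu\in A_j$ \emph{fits} $x$. This means that $\nu(\kappa_j)\in\dom(h_j)$ and, writing $\E_j(\nu(\kappa_j))=(\bar\ell,\la\bar E_i:i<j\ra)$, each $i<j$ in the block of $j$ satisfies
\[
d_i\subseteq\dom(\nu),\qquad\nu[d_i]\subseteq\bar\ell,\qquad\bar E_i(\nu[d_i])=\{\nu_*A:A\in E^x_i(d_i)\}.
\]
\end{enumerate}
\end{definition}

We write $x_{<j}$, $x_{\geq j}$ and $x_{>j}$ for the restrictions of $x$. Being a row on $[a,\eta)$ is expressible in $W_a$.

\begin{definition}\label{def:roworder}
Let $x$ and $y$ be rows on the same interval over $\E$.
\begin{enumerate}
\item $y\leq^*x$ if $s^y=s^x$, each $f^y_i$ extends $f^x_i$, and each $A^y_i$ is contained in the pullback of $A^x_i$.
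\item For $j\notin s^x$ and $\nu\in A^x_j$, the \emph{one-step extension} $x^{+\nu}$ has support $s^x\cup\{j\}$. Its $j$-th coordinate is
\[
f_j\oplus\nu=\nu\cup f_j\uhr(d_j\setminus\dom(\nu)).
\]
The coordinates $i<j$ in the block of $j$ are reflected by $\nu$, and all other coordinates are unchanged.
\item $y\leq x$ if $y\leq^*x'$ for some $x'$ obtained from $x$ by finitely many one-step extensions.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:rows}
Let $x$ be a row.
\begin{enumerate}
\item Each $x^{+\nu}$ is a row, and $\leq$ is transitive.
\item Suppose $y\leq x$ and $j\in s^y\setminus s^x$. Exactly one row of the form $x^{+\nu}$, $\nu\in A^x_j$, lies above $y$. Moreover, $y\leq x^{+\nu}$ if and only if $y_{\geq j}\leq(x_{\geq j})^{+\nu}$.
\item Suppose $v\leq x_{\geq j}$. There is a row $x\wedge v\leq x$ with $(x\wedge v)_{\geq j}=v$ which lies above every $y\leq x$ with $y_{\geq j}\leq v$. For $i<j$, its $i$-th coordinate is $x_i$ or the reflection of $x_i$ by a map computed from $x_{\geq j}$ and $v$. If $v\leq^*x_{\geq j}$, then $x\wedge v=x_{<j}\fr v$.
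\item If $j\in s^x$, then $y\leq x$ if and only if $y_{\geq j}\leq x_{\geq j}$ and $y_{<j}\leq x_{<j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\nu$ fits $x$ and fixes $\kappa_i+1$ pointwise for the reflected coordinates $i$, the sequence $x^{+\nu}$ satisfies (R1)--(R3). If $\nu'\in A_i$ is reflected by $\nu$, then
\[
(\nu_*\nu')(\kappa_i)=\nu'(\kappa_i)\quad\text{and}\quad(\nu_*\nu')\circ\nu=\nu'.
\]
This gives (R4). Together with $\nu_*(f_i\oplus\nu')=\nu_*f_i\oplus\nu_*\nu'$, it also gives $(x^{+\nu'})^{+\nu}=(x^{+\nu})^{+\nu_*\nu'}$. Steps in different blocks do not interact. Hence one-step extensions can be performed in any order. If $y\leq^*x$ and $\nu\in A^y_j$, then $y^{+\nu}\leq^*x^{+\nu\uhr d^x_j}$, so $\leq$ is transitive.

For (2), existence follows by performing the step at $j$ first. The row $x^{+\nu}$ depends only on $f_j\oplus\nu$, since this function agrees with $\nu$ on the domains being reflected. Now perform the steps leading to $y$ in decreasing order. At each step the new function is the restriction of the corresponding function of $y$ to a known domain. Undoing the reflections, we recover $f_j\oplus\nu$ from $x_{\geq j}$ and $y_{\geq j}$. This proves the rest of (2).

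For (3), apply to $x$ the steps leading to $v$, obtaining $x'$ with $v\leq^*x'_{\geq j}$. Put $x\wedge v=x'_{<j}\fr v$. This is a row, because the requirement in (R4) concerning $i$ and an object $\nu$ at $k$ depends only on $\nu(\kappa_k)$ and $\nu\uhr d_i$. Given $y$ as in (3), perform the steps at coordinates $\geq j$ first and use the uniqueness just proved. Finally, (4) holds because no reflection crosses a point of the support.
\end{proof}

\begin{lemma}\label{lem:fit}
Suppose $x$ satisfies Definition \ref{def:row} except possibly for \textup{(R4)}. Let $j\notin s^x$ and let $e$ be the embedding of $E^x_j$. Then $\mc(d_j)$ fits $e(x)$, and the one-step extension by $\mc(d_j)$ turns $e(x)_{<j}$ into $x_{<j}$. In particular, almost every $\nu\in A_j$ fits $x$.
\end{lemma}

\begin{proof}
We have $e(j)=j$ and $\mc(d_j)(e(\kappa_j))=\kappa_j$. By coherence, the sequence attached to $\mc(d_j)$ is the restriction to $j$ of the one governing the block of $j$. For $i<j$ in this block, $d_i$, $f_i$ and $E^x_i(d_i)$ are built from ordinals using sets of size less than $\kappa_j$, so $e$ acts on them pointwise. Since $d_i\subseteq d_j$, reflection by $\mc(d_j)$ undoes this action. The coordinates in earlier blocks have rank less than $\kappa_j$ and are fixed by $e$.
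\end{proof}

\subsection{Conditions}
For the rest of this section fix $0<N\leq\omega$, and assume Proposition \ref{prop:induction} for all $n<N$. For each such $n$ we have a notion of row in $W^n_0$ and a name for a coherent sequence $\E^n_\theta$ of height $\lambda$.

\begin{definition}\label{def:condition}
A condition $p\in\po^N_a$ consists of a \emph{shape} $s^p:[a,\theta)\to\omega$, which is bounded by $N$ and is zero at all but finitely many places, and of names $p(i,n)$ for $a\leq i<\theta$ and $n<N$. Let $p[n]$ be its $n$-th row of names. Let $p\uhr n$ consist of the first $n$ rows, with shape $\min(s^p,n)$. For all $n<N$ and all $i$ we require:
\begin{enumerate}
\item $p\uhr n\in\po^n_a$ forces that $p[n]$ is a row on $[a,\theta)$ over $\E^n_\theta$, with support $\{i:n<s^p(i)\}$;
\item $p(i,n)$ is a $\po^n_i$-name;
\item if $n\geq s^p(i)$, then $p(i,n)$ is given by a pair $(\dot f,\dot A)$ in which $\dot f$ is a $\po^n_{i+1}$-name.
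\end{enumerate}
Put $q\leq p$ if $s^q\geq s^p$ and $q\uhr n\Vdash q[n]\leq p[n]$ for all $n<N$. Put $q\leq^*p$ if also $s^q=s^p$, and $q\leq^*_jp$ if moreover $q$ and $p$ have the same names in the columns below $j$. For $N<\omega$, call $p$ \emph{full at $j$} if $s^p(j)=N$.
\end{definition}

As usual, names are taken from a sufficiently large set. We write $f^p_{i,n}$, $d^p_{i,n}$ and $A^p_{i,n}$ for the components of $p(i,n)$, often omitting dots, and $p_{<j}$, $p_{\geq j}$, $p_{>j}$ for restrictions to sets of columns. The shape $s+m\cdot1_j$ is obtained from $s$ by adding $m$ at $j$. Below we state results for $\po^N_0$. They hold for every $\po^N_a$, with the same proofs.

We use three operations on conditions.

\emph{Pruning.} Suppose $u\in\po^n_0$ forces that almost every $\nu$ in a measure one set $A$ at column $k$ has some property. In $W^n_k$, let $A'$ be the set of $\nu\in A$ which $u$ forces, in $\B^n_k$, to have this property. The embedding fixes $\B^n_k$ pointwise, so $A'$ has measure one, and it has a $\po^n_k$-name. By Lemma \ref{lem:fit}, we can therefore secure (R4) by shrinking measure one sets, once the other requirements hold. We call this \emph{pruning}, and leave a column unchanged if it already satisfies (R4).

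\emph{Amalgamation.} If $u\leq p_{\geq j}$ in $\po^N_j$, apply Lemma \ref{lem:rows}(3) in each row to obtain $p\wedge u$. The reflecting maps have $\po^n_j$-names, so $p\wedge u$ is a condition. It extends $p$ and lies above every $q\leq p$ with $q_{\geq j}\leq u$. Similarly, if $u\leq p\uhr n$, then $u$ followed by the later rows of $p$ is an extension of $p$. Thus the restriction maps are projections, and a direct extension of a restriction of $p$ yields a direct extension of $p$. Their ranges are dense: fill the missing entries with the functions $(\kappa_i+1)\times\{0\}$ and prune, row by row.

\emph{One-step extension.} Suppose $n=s^p(j)<N$ and $\dot\nu$ is a $\po^n_j$-name with $p\uhr n\Vdash\dot\nu\in A^p_{j,n}$. Replacing $p[n]$ by $p[n]^{+\dot\nu}$ gives a condition $p^{+\dot\nu}\leq p$ of shape $s^p+1_j$. In particular, if $N<\omega$ then the conditions full at $j$ are dense.

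\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item The order $\leq^*_j$ is $\kappa_j$-closed. If $N<\omega$, it is $\kappa_j^+$-closed on the conditions that are full at $j$.
\item \textup{(Fusion)} Let $\eta\leq\theta$ be a limit ordinal, and suppose $p_l\leq^*_kp_k$ for $j\leq k\leq l<\eta$. Then there is $q$ with $q\leq^*_kp_k$ for all $k\in[j,\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Build the bound row by row. Below $j$ in (1), and below $\eta$ in (2), keep the eventual names. In every other column $i$, take the union of the functions, intersect the pullbacks of the measure one sets, and prune. We unite at most $\kappa_i$ functions and intersect fewer than $\kappa_i$ sets. The sequences of names lie in $V$, so the results have names of the required kinds.
\end{proof}

\begin{lemma}\label{lem:enlarge}
Let $p\in\po^N_0$ and $n<N$. Suppose $p\uhr n$ forces that the $\po^n_0$-name $\dot y$ is a subset of $\ell^{p[n]}_j$ of size at most $\kappa_j$. Then there is $q\leq^*_jp$ with $q\uhr n\Vdash\dot y\subseteq d^q_{j,n}$.
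\end{lemma}

\begin{proof}
By a fusion in $\po^n_0$, choose for each $k\geq j$ a $\po^n_{k+1}$-name $\dot z_k$ for a set of size at most $\kappa_k$ that covers $\dot y$ and all earlier $\dot z_{k'}$. At stage $k$, first cover these sets in $W^n_k$ using (B), and then apply (C), which changes only columns $\geq k$. For $k\geq j$ in the block of $j$, add $\dot z_k\cap\ell^{p[n]}_k$ to the domain of $f^p_{k,n}$, with value $0$ at new points. The height $\ell^{p[n]}_k$ is computed in $W^n_{k+1}$, so Definition \ref{def:condition}(3) is respected. Pull back the measure one sets and prune.
\end{proof}

\begin{lemma}\label{lem:front}
For every $p$ and $j$ there is a set $T(p,j)$ of fewer than $\kappa_j$ extensions $t$ of $p$, all with $t_{\geq j}=p_{\geq j}$, such that every $q\leq p$ has a direct extension below some $t\in T(p,j)$ with $s^t\uhr j=s^q\uhr j$.
\end{lemma}

\begin{proof}
For a condition $t$ and $i<j$ with $n=s^t(i)<N$, fix $\po^n_i$-names $\dot\nu_\xi$, $\xi<\kappa_i$, forced to enumerate $A^t_{i,n}$. Let $T(p,j)$ be the closure of $\{p\}$ under the operations $t\mapsto t^{+\dot\nu_\xi}$.

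Suppose $q\leq t$ and $s^q(i)>n$. By Lemma \ref{lem:rows}(2), the least $\xi$ with $q[n]\leq t[n]^{+\dot\nu_\xi}$ has a $\po^n_i$-name. As $q\uhr n$ is full at $i$, (A) gives a direct extension of $q$ deciding $\xi$. This extension is below $t^{+\dot\nu_\xi}$. Finitely many repetitions prove the lemma.
\end{proof}

\subsection{Prikry-type properties}
The following lemma removes one step from a family of extensions.

\begin{lemma}\label{lem:integration}
Let $p\in\po^N_0$ and $n=s^p(j)<N$. Let $D$ and $O$ be sets of conditions closed under direct extensions. Suppose that every extension of $p$ of shape $s^p+1_j$ has a $\leq^*$-extension in $D$ or a $\leq^*_j$-extension in $O$. Then one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is $q\leq^*_jp$ such that every $q'\leq q$ with $s^{q'}(j)>n$ has a direct extension below a member of $O$.
\item There are $q\leq^*p$, a set $R\subseteq D$ of size at most $\kappa_j$, and a $\po^N_j$-name $\dot r$ such that $q\Vdash\dot r\in R\cap\dot G$.
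\end{enumerate}
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_j$.

\smallskip
\noindent\emph{Step 1: collecting the upper parts.}
We build a $\leq^*_j$-decreasing sequence $\la p_\xi:\xi\leq\kappa\ra$ with $p_0=p$. For $m\geq n$, the set $A^{p_\xi}_{j,m}$ will always be the full pullback of $A^p_{j,m}$. The columns below $j$ are fixed, so these sets never need pruning. Write $(f_\xi,A_\xi)$ for $p_\xi(j,n)$, and $d_\xi=\dom(f_\xi)$.

At limit stages, including $\kappa$, take unions of the functions, and treat the measure one sets in columns above $j$ as in Lemma \ref{lem:closure}. When $p_\zeta$ is defined, fix $\kappa$ many $\po^n_j$-names that it forces to enumerate $A_\zeta$. Using a pairing function, arrange that each of them is considered, as $\dot\nu_\xi$, at a stage $\xi\in[\zeta,\kappa)$. Note that $A_\zeta\subseteq A_\xi$.

At stage $\xi$, choose $r_\xi\leq^*p_\xi^{+\dot\nu_\xi}$ in $D$ if possible, and let $B$ be the set of stages at which this happens. Otherwise choose $r_\xi\leq^*_jp_\xi^{+\dot\nu_\xi}$ in $O$. By (C), after a $\leq^*_j$-extension we may assume that $f^{r_\xi}_{j,n}$ is a $\po^n_{j+1}$-name. Define $p_{\xi+1}$ row by row as follows.
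\begin{itemize}
\item The columns below $j$ are those of $p$.
\item In column $j$, use the functions $f^{r_\xi}_{j,m}$ for $m\neq n$, and in row $n$ use
\[
f_{\xi+1}=f_\xi\cup f^{r_\xi}_{j,n}\uhr(d^{r_\xi}_{j,n}\setminus d_\xi).
\]
\item The columns above $j$ are those of $r_\xi$, pruned.
\end{itemize}
We check that this is a direct extension of $p_\xi$. Its first $n$ rows are $(p_\xi\uhr n)\wedge((r_\xi)_{\geq j}\uhr n)$. In a row $m\geq n$, we need the columns above $j$ to directly extend those of $p_\xi$. We also need the new function in column $j$ to extend the old one, to satisfy (R1), and to satisfy (R2) with respect to later columns. By Definition \ref{def:condition}(3), these are all statements about $W^m_{j+1}$. They are forced by $r_\xi$, hence by $(r_\xi)_{>j}\uhr m$, hence by $p_{\xi+1}\uhr m$. The other instances of (R2) are inherited from $p_\xi$.

The condition $p_\kappa\uhr n$ forces
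\begin{equation}\label{eq:overwrite}
f_\kappa\oplus\nu_\xi\supseteq f^{r_\xi}_{j,n}\qquad(\xi<\kappa).
\end{equation}
Since objects have size less than $\kappa$, it also forces $A_\kappa=\bigcup_{\xi<\kappa}A_\xi=\{\nu_\xi:\xi<\kappa\}$. For $\nu\in A_\kappa$, let $\xi(\nu)$ be the least $\xi$ with $\nu=\nu_\xi$. This function is in $W^n_j$.

By (A), directly extend the first $n$ rows of $p_\kappa$, in columns $\geq j$, to decide whether $\xi(\nu)\in B$ for almost every $\nu$. If so, we aim for (b), and let $A'=\{\nu\in A_\kappa:\xi(\nu)\in B\}$. If not, we aim for (a), and let $A'=\{\nu\in A_\kappa:\xi(\nu)\notin B\}$.

\smallskip
\noindent\emph{Step 2: the first $n+1$ rows of $q$.}
We find $q\uhr(n+1)\leq^*p_\kappa\uhr(n+1)$ such that $q\uhr n$ forces the following. For every $\nu\in A^q_{j,n}$ we have $\nu\uhr d_\kappa\in A'$ and, with $\xi=\xi(\nu\uhr d_\kappa)$,
\begin{equation}\label{eq:capture}
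r_\xi\uhr n\in\dot G^n_0\quad\text{and}\quad q[n]^{+\nu}\leq^*r_\xi[n].
\end{equation}

In case (a), just replace $A_\kappa$ by $A'$. For $\xi\notin B$, the columns of $r_\xi$ below $j$ are those of $p_\xi^{+\dot\nu_\xi}$. So $q\uhr n\leq^*r_\xi\uhr n$, and \eqref{eq:capture} follows from \eqref{eq:overwrite}.

In case (b), each $r_\xi\uhr n$ determines an element of $\B^n_j$. By (B), the element determined by $r_{\xi(\nu)}\uhr n$ is the same for almost all $\nu\in A'$. Shrink $A'$ accordingly. Our first $n$ rows are full at $j$, so by (A) we can directly extend them in columns $\geq j$ to decide an index $\xi_0\in B$ giving this element. In the first $n$ rows, replace the columns below $j$ by those of $r_{\xi_0}$. The resulting condition forces $r_{\xi(\nu)}\uhr n\in\dot G^n_0$ for all $\nu\in A'$.

Work in $W^n_0$ below this condition. Let $x=p_\kappa[n]$, let $\E$ govern the block of $j$ in $x$, and let $e$ be the embedding of $E^x_j$. For $\nu\in A'$ put $y^\nu=r_{\xi(\nu)}[n]_{<j}$. This is a row over $\E_j(\nu(\kappa))$ which directly extends $(x^{+\nu})_{<j}$. Let
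\[
y=e(\la y^\nu:\nu\in A'\ra)(\mc(d_\kappa)).
\]
By elementarity and Lemma \ref{lem:fit}, the target model of $e$ satisfies that $y$ is a row over $\E\uhr j$ and $y\leq^*x_{<j}$. This is true in $W^n_0$ as well: by Definition \ref{def:coherent}(3), each $W^n_i$ with $i\leq j$ agrees with its image under $e$ up to a strong limit rank above $\E\uhr j$.

The coordinate $y_i$ is computed from $\la y^\nu_i:\nu\in A'\ra\in W^n_i$ and the lift of $e$ to $W^n_i$, so it has a $\po^n_i$-name. If $i$ is outside the support, its function is computed in the same way in $W^n_{i+1}$, since $i+1\leq j$.

By Lemma \ref{lem:enlarge}, extend in columns $\geq j$ so that the domain $d^*$ at $(j,n)$ includes $d^y_i$ for all $i<j$ in the block of $j$. Now use $y$ as the part of row $n$ below $j$. By Lemma \ref{lem:fit}, the step by $\mc(d^*)$ turns $e(y)$ into $y$. Also $\mc(d^*)\uhr e(d_\kappa)=\mc(d_\kappa)$. Hence for almost every $\nu\in\Ob_j(d^*)$, we have $\nu\uhr d_\kappa\in A'$ and the step by $\nu$ turns $y$ into $y^{\nu\uhr d_\kappa}$. Prune so that this holds for every $\nu$ in the measure one set, and so that (R4) holds. Together with \eqref{eq:overwrite}, this gives \eqref{eq:capture}.

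\smallskip
\noindent\emph{Step 3: the remaining rows.}
Consider the $\nu\in A^q_{j,n}$ such that the $n$-th row of some condition in the generic extends $q[n]^{+\nu}$. Let $\dot\xi$ name the least value of $\xi(\nu\uhr d_\kappa)$ among them. By Lemma \ref{lem:rows}(2), we may take $\dot\xi$ to be a $\po^{n+1}_j$-name. By the same lemma, below a condition whose shape at $j$ exceeds $n$, it equals a $\po^n_j$-name. So by (A), a direct extension of such a condition decides it. By \eqref{eq:capture}, $q\uhr(n+1)$ forces $r_{\dot\xi}\uhr(n+1)\in\dot G^{n+1}_0$.

We define $q[m]$ for $n<m<N$ by recursion, maintaining that $q\uhr m$ forces $r_{\dot\xi}\uhr m\in\dot G^m_0$.
\begin{itemize}
\item In a column $i<j$, use $r_{\dot\xi}(i,m)$. This has a name of the required kind because $\dot\xi$ is a $\po^m_{i+1}$-name. In case (a) it is $p(i,m)$, and we keep that name.
\item In column $j$, use $f^{p_\kappa}_{j,m}$ and the pullback of $A^{r_{\dot\xi}}_{j,m}$.
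\item Above $j$, use the columns of $p_\kappa$, pruned.
\end{itemize}
Then $q\uhr m\Vdash q[m]\leq^*r_{\dot\xi}[m]\leq^*p[m]$. It follows, row by row, that
\begin{equation}\label{eq:below}
\text{if $q'\leq q$, and $q'\uhr(n+1)$ extends $r_\xi\uhr(n+1)$ and forces $\dot\xi=\xi$, then $q'\leq r_\xi$.}
\end{equation}
The conditions $q'$ satisfying this hypothesis for some $\xi$ are dense below $q$. Applied to the rows constructed so far, \eqref{eq:below} maintains the recursion. Applied to all of $q$, it shows that $q\Vdash r_{\dot\xi}\in\dot G$. This proves (b) in case (b).

In case (a) we have $q\leq^*_jp$. Given $q'\leq q$ with $s^{q'}(j)>n$, directly extend its first $n$ rows to decide $\dot\xi=\xi$. Since $q\uhr n\leq r_\xi\uhr n$, the result is below $r_\xi\in O$, by \eqref{eq:capture} and \eqref{eq:below}.
\end{proof}

\begin{definition}
An open set $D\subseteq\po^N_0$ is \emph{absorbing} if the following holds for every $k<\theta$. Whenever $R\subseteq D$ has size at most $\kappa_k$, $\dot r$ is a $\po^N_k$-name, and $q\Vdash\dot r\in R\cap\dot G$, the condition $q$ has a direct extension in $D$.
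\end{definition}

For example, the set of conditions forcing a given statement is absorbing.

\begin{proposition}\label{prop:prikry}
Let $D$ be absorbing, $p\in\po^N_0$ and $j<\theta$. Either some extension of $p$ in $D$ has the same shape as $p$ on $[j,\theta)$, or some $q\leq^*_jp$ has no extension in $D$.
\end{proposition}

\begin{proof}
Call a condition \emph{bad} if it has no direct extension in $D$.

\begin{claim}\label{claim:column}
If $t$ is bad, $k<\theta$ and $m<\omega$, then some $t'\leq^*_kt$ has no extension in $D$ of shape $s^t+m\cdot1_k$.
\end{claim}

\begin{proof}[Proof of the Claim]
We use induction on $m$. There is nothing to prove if $m=0$ or $s^t(k)=N$. Otherwise let $O$ be the set of conditions of shape $s^t+1_k$ that have no extension in $D$ of shape $s^t+m\cdot1_k$. By induction, every bad condition of shape $s^t+1_k$ has a $\leq^*_k$-extension in $O$. So Lemma \ref{lem:integration} applies. Its alternative (b) is impossible, since $D$ is absorbing and $t$ is bad. As $D$ is open, alternative (a) gives the claim.
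\end{proof}

Suppose the first alternative of the proposition fails. We build a fusion sequence $\la p_k:j\leq k\leq\theta\ra$, with $p_j=p$, such that no extension of $p_k$ in $D$ has the same shape as $p$ on $[k,\theta)$. Shapes have finite support, so this persists at limits, and $p_\theta$ will be as required.

Given $p_k$, the condition $t\wedge u$ is bad for every $t\in T(p_k,k)$ and every $u\leq^*(p_k)_{\geq k}$. There are fewer than $\kappa_k$ pairs $(t,m)$ with $t\in T(p_k,k)$ and $m<\omega$. Applying Claim \ref{claim:column} to them in turn, we find one $u\leq^*(p_k)_{\geq k}$ such that no $t\wedge u$ has an extension in $D$ of any shape $s^t+m\cdot1_k$. Put $p_{k+1}=p_k\wedge u$.

Suppose $q\leq p_{k+1}$ is in $D$ and has the shape of $p$ above $k$. By Lemma \ref{lem:front}, a direct extension of $q$ lies below some $t\in T(p_k,k)$ with $s^t\uhr k=s^q\uhr k$. It is then an extension of $t\wedge u$ in $D$ of a forbidden shape, a contradiction.
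\end{proof}

\begin{corollary}\label{cor:prikry}
Each $\po^N_a$ is of Prikry type.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:prikry} in $\po^N_a$, with $j=a$, to the set of conditions forcing the given statement.
\end{proof}

We can now complete the recursion.

\begin{proof}[Proof of Proposition \ref{prop:induction}]
Let $N=n+1<\omega$. We prove (A)--(C) for $N$. Clause (A) follows from Lemma \ref{lem:closure} and Corollary \ref{cor:prikry}. In particular, $\kappa_j$ is inaccessible in $W^N_j$.

For (B), work in $W^N_j$. The conditions full at $j$ are dense in the quotient, and they all give the same value $\rho$ to $f_{j,n}(\kappa_j)$. For such a condition $p$, the name $p[n]_{<j}$ translates to a $\B^n_j$-name for a row over $\E_j(\rho)$. The ranks of these rows have a fixed bound below $\kappa_j$. So there are fewer than $\kappa_j$ possibilities for the pair consisting of the element $b\in\B^n_j$ determined by $p\uhr n$ and this name, taken up to equality forced by $b$.

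It suffices to show that two conditions $p,p'$ with the same pair are equivalent in the quotient. Let $G\ni p$ be a generic inducing $G^N_j$. Then $p'\uhr n\in G^n_0$ and $p'_{\geq j}\in G^N_j$, and the rows $p[n]_{<j}$ and $p'[n]_{<j}$ have the same interpretation. Choose $q\leq p$ in $G$ such that $q\uhr n\leq p'\uhr n$, $q_{\geq j}\leq p'_{\geq j}$, and $q\uhr n$ forces this equality. By Lemma \ref{lem:rows}(4), $q\leq p'$. Hence $p'\in G$.

For (C), let $D$ be the open set of $q\in\po^N_j$ for which there is a name $\dot z$ as in its first assertion. We show that every $p$ has a direct extension in $D$, by induction on $2N-s^p(j)-s^p(j+1)$.

Suppose first that $p$ is full at $j$ and at $j+1$. In each row $m<N$, the set $\{j\}$ is then a block, of some height $\ell_m<\kappa_{j+1}$. By (C) for $m$, a direct extension makes $f_{j,m}$ equal to a $\po^m_{j+1}$-name. This names an element of $V_{\kappa_{j+1}}$, so by (A) a further direct extension decides it, and decides $\ell_m$. Assume that $p$ has been so extended.

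Let $\mathbb C\in V$ be the product, over $m<N$, of the posets of partial functions from $\ell_m$ to $\kappa_j$ of size $\kappa_j$ that extend $f^p_{j,m}$. The previous paragraph applies to every extension of $p$. So $(c,u)\mapsto\check c\fr u$, for $c\in\mathbb C$ and $u\leq p_{>j}$, is a dense embedding of the product into $\po^N_j$ below $p$. The poset $\mathbb C$ has size less than $\kappa_{j+1}$, and remains $\kappa_j^+$-closed in $W^N_{j+1}$. In that model, some $c\in\mathbb C$ therefore decides $\dot y$ completely. By (A), some $u\leq^*p_{>j}$ decides such a $c$. Then $\check c\fr u\leq^*p$ is in $D$.

Otherwise choose $k\in\{j,j+1\}$ with $s^p(k)<N$. By induction, Lemma \ref{lem:integration} applies in $\po^N_j$ at column $k$, with $O=\emptyset$. Alternative (b) must hold, giving $q$, $R$ and $\dot r$. Let $\dot z_r$ witness that $r\in R$ is in $D$. If $k=j$, use $\dot z=\bigcup_{r\in R}\dot z_r$. If $k=j+1$, use $\dot z=\dot z_{\dot r}$. In both cases $q\in D$.

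Finally, suppose $p$ is full at $j$. Take a $\po^N_{j+1}$-name for an enumeration of $\dot z$ by $\kappa_j$. By (A), a direct extension decides the set of indices of the members of $\dot y$. This gives the last assertion of (C).
\end{proof}

\section{Preservation of cardinals in $V^{\po}$}\label{sec:preservation}

Let $\po=\po^\omega_0$. For $0<j\leq\theta$ put $\chi_j=(2^{\bar\kappa_j})^+$. Then $\chi_j<\kappa_j$ for $j<\theta$, and $\chi_\theta=\theta^{++}$.

To apply the $\Delta$-system lemma, we describe the functions in a condition by objects of $V$. For each $i$ and $n$, well-order a set of $\po^n_{i+1}$-names that represents all names for ordinals below $\lambda$. Such a name is \emph{minimal at} $u\in\po^n_{i+1}$ if no direct extension of $u$ forces it to equal an earlier name. Minimality is preserved by direct extensions. We need two further observations.
\begin{itemize}
\item For any $u$ and $\tau$, some $u'\leq^*u$ forces $\tau$ to equal a name minimal at $u'$. Take the earliest name that some direct extension of $u$ forces to equal $\tau$.
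\item If two distinct names are minimal at $u$, then no direct extension of $u$ forces them to be equal. By (A), some direct extension forces them to differ.
\end{itemize}

\begin{definition}
Let $N\leq\omega$ and $j\leq\theta$. A condition $p\in\po^N_0$ is \emph{labelled below $j$} if for all $i<j$ and $n<N$ there are ordinals $c_\xi<\kappa_i$ and names $\tau_\xi$ minimal at $p_{>i}\uhr n$, for $\xi<\kappa_i$, such that
\[
p\uhr n\Vdash f^p_{i,n}=\{(\tau_\xi,c_\xi):\xi<\kappa_i\}.
\]
Fix such witnesses, and let $F^p$ be the function sending each triple $(i,n,\tau_\xi)$ to the corresponding $c_\xi$.
\end{definition}

\begin{lemma}\label{lem:labels}
Let $N\leq\omega$ and $0<j\leq\theta$.
\begin{enumerate}
\item Every condition of $\po^N_0$ has a direct extension labelled below $j$.
\item Suppose that $q_\zeta$, $\zeta<\chi_j$, are labelled below $j$, and that their restrictions to the columns $\geq j$ form a $\leq^*$-decreasing sequence. Then two of the $q_\zeta$ are compatible.
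\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use a fusion over $i<j$, treating the rows $n<N$ one after another at stage $i$. If $n<s^p(i)$, first use (C) to make $f_{i,n}$ a $\po^n_{i+1}$-name; otherwise it already is one. Take names for an enumeration of its domain. For each of these $\kappa_i$ names, directly extend in the columns above $i$ to replace it by a minimal name and to decide the value of $f_{i,n}$ there. This is possible because $\po^n_{i+1}$ is weakly $\kappa_{i+1}$-closed.

For (2), each $F^{q_\zeta}$ has size at most $\bar\kappa_j$ and takes values below $\bar\kappa_j$, and there are at most $\bar\kappa_j$ possible shapes. By the $\Delta$-system lemma, the sequence has two terms $p$ and $q$ of the same shape such that $F^p\cup F^q$ is a function and $q_{\geq j}\leq^*p_{\geq j}$.

We build a $\leq^*$-decreasing sequence of conditions $w_n$, starting from $w_0=q$, such that $w_n\uhr n\leq^*p\uhr n$ and the rows $\geq n$ of $w_n$ are those of $q$. Given $w_n$, use a fusion over $i<j$ to directly extend $w_n\uhr n$. At stage $i$, force any two distinct names that occur at $(i,n)$ in $F^p\cup F^q$ to have different values. All these names are minimal at the current condition, and there are only $\kappa_i$ pairs.

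The resulting condition forces that $f^p_{i,n}\cup f^q_{i,n}$ is a function for every $i<j$. In particular $p[n]$ and $q[n]$ have the same governing sequences. In row $n$, use these unions below $j$ and the functions of $q$ from $j$ on. Then (R1) and (R2) hold. Intersect the pullbacks of the measure one sets of $p[n]$ and $q[n]$, and prune. This defines $w_{n+1}$. A $\leq^*$-lower bound of all the $w_n$ extends both $p$ and $q$.
\end{proof}

\begin{corollary}\label{cor:cc}
$\po$ is $\theta^{++}$-c.c.\ and forces $2^\theta\leq\lambda$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:labels} with $j=\theta$, every $\po^N_0$ is $\theta^{++}$-c.c. A row is coded by a set of at most $\theta$ ordinals below $\lambda$, and $\lambda^{\theta^+}=\lambda$ in $V$. Counting nice names, we see by induction on $N\leq\omega$ that $\po^N_0$ has at most $\lambda$ conditions up to equivalence. So there are at most $\lambda$ nice $\po$-names for subsets of $\theta$.
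\end{proof}

\begin{proposition}\label{prop:bounding}
Let $p\in\po$, $0<j<\theta$, and let $\tau$ be a name for an ordinal.
\begin{enumerate}
\item If $\Vdash\tau<\rho$ for some $\rho<\kappa_j$, then there are $q\leq^*_jp$ and a set $S$ of size less than $\chi_j$ with $q\Vdash\tau\in S$.
\item Let $\delta=\bar\kappa_\delta$ be inaccessible, with $j<\delta\leq\theta$. If $\delta<\theta$, assume $\Vdash\tau<\delta$. Then there are $q\leq^*_jp$ and a set $S$ of size less than $\delta$ with $q\Vdash\tau\in S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a set in $V$ \emph{small} if it is a singleton, in case (1), or has size less than $\delta$, in case (2).

\begin{claim}\label{claim:small}
Every condition has an extension, with the same shape on $[j,\theta)$, that forces $\tau$ into a small set.
\end{claim}

\begin{proof}[Proof of the Claim]
In case (1), suppose not. Apply Proposition \ref{prop:prikry} successively to the statements $\tau=\alpha$, for $\alpha<\rho$. Its second alternative always holds. Since $\leq^*_j$ is $\kappa_j$-closed, we obtain a condition forcing $\tau\geq\rho$, which is impossible.

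In case (2), let $D$ be the dense open set of conditions $r$ that force $\tau$ into a small set $S_r$. By Proposition \ref{prop:prikry}, it suffices to show that $D$ is absorbing. Let $k$, $R$, $\dot r$ and $q$ be as in the definition. If $k<\delta$, then $q$ forces $\tau$ into the small set $\bigcup_{r\in R}S_r$. If $k\geq\delta$, then $\delta<\theta$, and $\sup(S_{\dot r}\cap\delta)$ is a $\po^\omega_k$-name for an ordinal below $\delta<\kappa_k$. A direct extension of $q$ decides it, and this extension is in $D$.
\end{proof}

We try to choose, for $\zeta<\chi_j$, small sets $S_\zeta$ and conditions $q_\zeta\leq p$ labelled below $j$. We require that the $(q_\zeta)_{\geq j}$ form a $\leq^*$-decreasing sequence of direct extensions of $p_{\geq j}$, and that
\[
q_\zeta\Vdash\tau\in S_\zeta\setminus\bigcup_{\eta<\zeta}S_\eta.
\]
At stage $\zeta$, let $u\leq^*p_{\geq j}$ be a $\leq^*$-lower bound of the earlier $(q_\eta)_{\geq j}$, and let $S=\bigcup_{\eta<\zeta}S_\eta$. Apply Proposition \ref{prop:prikry} to $p\wedge u$ and the statement $\tau\notin S$. Under its second alternative, some $q\leq^*_jp$ forces $\tau\in S$, and we are done. Under the first, Claim \ref{claim:small} and Lemma \ref{lem:labels}(1) give $q_\zeta$ and $S_\zeta$.

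The $q_\zeta$ are pairwise incompatible. By Lemma \ref{lem:labels}(2), the second alternative must occur at some stage below $\chi_j$.
\end{proof}

Clause (3) below is the analogue for the matrix of the Sacks-type property in \cite[Section 4]{BZ}.

\begin{corollary}\label{cor:preservation}
Let $G\subseteq\po$ be generic over $V$.
\begin{enumerate}
\item For $0<j<\theta$, every regular $\rho\in[\chi_j,\kappa_j)$ remains regular. Hence $\kappa_j$ remains a limit cardinal.
\item Every inaccessible $\delta=\bar\kappa_\delta\leq\theta$ remains regular.
\item For every ordinal function $g$ on $\theta$ in $V[G]$, there is $\la S_\alpha:\alpha<\theta\ra\in V$ with $|S_\alpha|<\theta$ and $g(\alpha)\in S_\alpha$ for all $\alpha$.
\item $\theta^+$ remains regular, and every club in $\theta$ contains a club from $V$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), let $\dot g$ name a function from some $\rho'<\rho$ to $\rho$. Apply Proposition \ref{prop:bounding}(1) to its values one after another, using the $\kappa_j$-closure of $\leq^*_j$. The resulting condition forces the range into a ground model set of size less than $\rho$, which is bounded in $\rho$. For (2), given a name for a function from $\rho'<\delta$ to $\delta$, choose $0<j<\delta$ with $\kappa_j>\rho'$ and argue in the same way with Proposition \ref{prop:bounding}(2).

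For (3), build a fusion sequence, applying Proposition \ref{prop:bounding}(2) to $\dot g(\alpha)$ with $\delta=\theta$ and $j=\alpha+1$. By (3), every function from $\theta$ to $(\theta^+)^V$ is bounded, and every function from $\theta$ to $\theta$ is dominated by one in $V$. Given a club, dominate the function sending $\alpha$ to the next point of the club. The limit closure points of the dominating function form the club required in (4).
\end{proof}

\section{The failure of the Weak Hypothesis in $V^{\po}$}\label{sec:failure}

Let $G\subseteq\po$ be generic over $V$. For $n<\omega$, let $H_n$ be the set of interpretations of the rows $p[n]$, $p\in G$. It is directed, and every $i<\theta$ is in the support of some member of $H_n$.

Suppose $x$ is a row and $i\in s^x$. List $s^x\setminus i$ as $j_0>j_1>\dots>j_k=i$. For $\alpha<\lambda$ put
\[
t^x_\alpha(i)=f^x_{j_k}(\cdots f^x_{j_1}(f^x_{j_0}(\alpha))\cdots),
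\]
if the right side is defined. Once defined, this value is the same in every extension of $x$. This is clear for direct extensions and for steps below $i$. A step by $\nu$ above $i$ replaces one factor $f$ of the composition by $\nu_*f$, and inserts before it a function that agrees with $\nu$ on $\dom(f)$. So it does not change the value either.

\begin{definition}
For $\alpha<\lambda$, $i<\theta$ and $n<\omega$, let $t_\alpha(i,n)=t^x_\alpha(i)$ for any $x\in H_n$ for which this is defined. If there is no such $x$, let $t_\alpha(i,n)=0$.
\end{definition}

Note that $t_\alpha(i,n)<\kappa_i$.

\begin{lemma}\label{lem:increasing}
Let $j<\theta$, and let $Y\in V$ be a subset of $\lambda$ of size less than $\kappa_j$ in $V$. There is $n_0<\omega$ such that $\la t_\alpha(i,n):\alpha\in Y\ra$ is strictly increasing for all $i\geq j$ and $n\geq n_0$.
\end{lemma}

\begin{proof}
Given $p\in\po$, let $n_0$ be the maximum of $s^p$. The rows $n\geq n_0$ of $p$ have empty support, so each is a single block of height $\lambda$. In all these rows and all columns $i\geq j$, add $Y$ to the domain, with value $0$ at new points. Pull back the measure one sets, keep only the $\nu$ with $Y\subseteq\dom(\nu)$, and prune. By density, $G$ contains a condition $q$ obtained in this way.

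Let $i\geq j$ and $n\geq n_0$, and let $x\in H_n$ interpret $q[n]$. By Lemma \ref{lem:rows}(2), some member of $H_n$ extends $x^{+\nu}$ for some $\nu\in A^x_i$. The support of $x^{+\nu}$ is $\{i\}$, so $t_\alpha(i,n)=\nu(\alpha)$ for all $\alpha\in Y$. As $\nu$ is order preserving, we are done.
\end{proof}

Let $C$ be the closure in $\theta$ of $\{\kappa_j:0<j<\theta\}$. By Corollary \ref{cor:preservation}(1), its members are limit cardinals of $V[G]$.

\begin{proposition}\label{prop:pplarge}
In $V[G]$, each $\kappa_j$ has cofinality $\omega$, and $\pp(\mu)=\lambda$ for every singular $\mu\in C$.
\end{proposition}

\begin{proof}
For $\beta<\kappa_j$, Lemma \ref{lem:increasing} applied to $\beta\cup\{\kappa_j\}$ shows that $t_{\kappa_j}(j,n)\geq\beta$ for all large $n$. So $\cf(\kappa_j)=\omega$.

Let $\mu\in C$ be singular. If $\mu=\kappa_j$, let $I=\{j\}$. Otherwise $\mu=\bar\kappa_\delta$ for a limit ordinal $\delta$, and we let $I$ be a cofinal subset of $\delta$ of order type $\cf(\mu)$. Put $X=I\times\omega$, so that $|X|=\cf(\mu)$. Let $J$ be the ideal of subsets of $X$ that are disjoint from $(I\setminus j)\times(\omega\setminus n)$ for some $j\in I$ and $n<\omega$.

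The functions $t_\alpha\uhr X$ take values below $\mu$. By Lemma \ref{lem:increasing} applied to pairs, they form a $<_J$-increasing sequence. Let $\rho<\mu$ be regular in $V[G]$, and choose $j\in I$ with $\rho<\kappa_j$. If $\beta<\lambda$ has cofinality $\rho$ in $V$, then it has cofinality $\rho$ in $V[G]$. Applying Lemma \ref{lem:increasing} to a cofinal subset of $\beta$ of order type $\rho$ in $V$, we see that $\beta$ is flat.

By Corollary \ref{cor:cc}, $\lambda$ remains regular and the set of these $\beta$ remains stationary. So Lemma \ref{lem:pp} gives $\pp(\mu)\geq\lambda$. On the other hand, $\pp(\mu)\leq\mu^{\cf(\mu)}\leq2^\theta\leq\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Pass from the given model $V_0$ to the model $V$ of Lemma \ref{lem:ground}, and then to $V[G]$. The first extension is $\theta$-c.c., so it preserves regular cardinals $\geq\theta$, and each of its clubs in $\theta$ contains one from $V_0$.

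By Corollaries \ref{cor:cc} and \ref{cor:preservation}, all regular cardinals $\geq\theta$ remain regular in $V[G]$, and clause (3) holds. Since $\theta$ is a limit of the cardinals $\kappa_j$, it is weakly inaccessible. Proposition \ref{prop:pplarge} gives clause (2) and, with Corollary \ref{cor:cc}, the equality $2^\theta=\lambda$.

Suppose finally that the Mahlo cardinals of $V_0$ are stationary in $\theta$. Then so are those Mahlo $\delta$ with $\delta=\bar\kappa_\delta$, and this set remains stationary by clause (3). Its members are inaccessible in $V$ by Lemma \ref{lem:ground}, and regular in $V[G]$ by Corollary \ref{cor:preservation}(2). Hence $\theta$ is weakly Mahlo in $V[G]$.
\end{proof}

\section{Open questions}\label{sec:questions}

Theorem \ref{thm:main} shows that the conclusion of Proposition \ref{prop:pcf} is consistent. It does not decide whether the hypothesis is.

\begin{question}[Shelah]
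Can $\pcf(a)$ have a weakly inaccessible accumulation point when $|a|<\min(a)$?
\end{question}

The ideals in Proposition \ref{prop:pplarge} are not countably complete, even when $\mu$ has uncountable cofinality.

\begin{question}
Can there be a weakly inaccessible $\theta$ such that $\pp(\mu)\geq\theta$ is witnessed by countably complete ideals for unboundedly many $\mu<\theta$?
\end{question}

\begin{question}
Can $\Ov(\theta)$ be unbounded in $\theta$ when $\theta$ is the least weakly inaccessible cardinal?
\end{question}

\begin{question}
What is the consistency strength of the existence of a regular $\theta$ with $\Ov(\theta)$ unbounded in $\theta$?
\end{question}

\end{document}
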